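\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\cd}{\mathrm{cd}}

\title[Torsion and Vanishing of Birational Symbols]{Torsion and Vanishing in the Symbol Groups of Equivariant Birational Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

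\begin{document}

\begin{abstract}
We settle two conjectures on the groups $\B_n(A)$ that receive birational invariants of finite abelian group actions. Kontsevich, Pestun and Tschinkel conjectured that the symbol $[0,0,1]\in\B_3(\Z/N)$ has order exactly $(p^2-1)/24$ when $N=p\geq 7$ is prime, and vanishes otherwise. We compute its order for every $N$ by means of a Dehn-type invariant with values in $\Q/\Z$. The conjecture holds for all primes and fails for infinitely many composite $N$, the first being $49$. We then show that $\B_n(A)=0$ whenever $1<|A|<2^n$, with exactly two exceptions, and that $\B_n(A)$ is a finite $2$-group whenever $1<|A|<3^{n-1}$. Both thresholds are sharp. This proves the logarithmic bounds conjectured by Tschinkel, Yang and Zhang for combinatorial Burnside groups, except that the integral bound fails when the largest abelian subgroup has order $3$ or $7$.
\end{abstract}

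\maketitle
\tableofcontents

\section{Introduction}

We begin by recalling the two families of groups that we study, along with what is known about them. We then state the conjectures and our results, and describe the plan of the paper.

\subsection{Equivariant Birational Types}

The following groups were introduced by Kontsevich, Pestun and Tschinkel \cite{KPT}.\footnote{In \cite{KPT} they are indexed by the acting group. We index them by its character group.}

\begin{definition}[symbol group]
Let $A$ be a finite abelian group. The abelian group $\B_n(A)$ is generated by unordered tuples $[a_1,\dots,a_n]$ of elements that generate $A$, subject to the \emph{blow-up relations}
\begin{equation}\label{eq:Bk}
[a_1,\dots,a_n]=\sum_i\,[a_1-a_i,\dots,a_i,\dots,a_k-a_i,\,a_{k+1},\dots,a_n]
\end{equation}
for $2\le k\le n$. Here $a_i$ is kept in the $i$-th place, and the sum uses one index $i\le k$ for each distinct value among $a_1,\dots,a_k$.
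\end{definition}

Suppose a finite abelian group with character group $A$ acts faithfully on a smooth projective complex variety $X$ of dimension $n$. The tangent weights along a component of the fixed locus form a symbol, with as many zeros as the dimension of the component. The sum $\beta(X)\in\B_n(A)$ of these symbols is an equivariant birational invariant \cite[Theorem 3]{KPT}. See \cite{HKT,KTsurvey} for applications.

Summing over all $i\le k$ in \eqref{eq:Bk} defines a second group $\M_n(A)$, whose generators are written $\langle a_1,\dots,a_n\rangle$. It is related to modular symbols and to the cohomology of congruence subgroups. The \emph{comparison map} $\mu:\B_n(A)\to\M_n(A)$ of \cite{KPT} sends $[a_1,\dots,a_n]$ to $1$, $2$ or $0$ times $\langle a_1,\dots,a_n\rangle$, according as the symbol has no zero, one zero, or several zeros. The simplest symbol that $\mu$ discards is $[0,0,1]\in\B_3(\Z/N)$, the contribution of a fixed surface in a threefold.

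\subsection{Combinatorial Burnside Groups}

For an arbitrary finite group $G$, Kresch and Tschinkel \cite{KTstruct} defined the \emph{combinatorial Burnside group} $\BC_n(G)$, which records the weights of all abelian stabilizers. We follow the conventions of Tschinkel, Yang and Zhang, who proved \cite[Lemma 5.1 and Theorem 5.2]{TYZ} that
\begin{equation}\label{eq:BC}
\BC_n(G)\;\cong\;\bigoplus_{[H,Y]}\B_n(H^\vee)_{N_G(H)\cap N_G(Y)}\qquad(n\ge1).
\end{equation}
The sum runs over conjugacy classes of pairs of subgroups with $H$ nontrivial and abelian and $H\subseteq Y\subseteq Z_G(H)$. The subscript denotes coinvariants under conjugation.

The \emph{combinatorial dimension} $\cd(G)$ is the largest $n$ with $\BC_n(G)\neq0$, and $\cd_\Q(G)$ is the largest $n$ with $\BC_n(G)\otimes\Q\ne0$. Above $\cd(G)$, these invariants cannot distinguish any two actions of $G$. We write $h(G)$ for the largest order of an abelian subgroup of $G$.

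\subsection{Results}

Computations for $N\le23$ led to the following prediction.

\begin{conjecture}[{\cite[Conjecture 9]{KPT}}]\label{conj:KPT}
The symbol $[0,0,1]\in\B_3(\Z/N)$ has order exactly $(p^2-1)/24$ if $N=p\ge7$ is prime. It is zero if $N$ is composite or $N=2,3,5$.
\end{conjecture}

The work of Hassett, Kresch and Tschinkel \cite[Section 3.3]{HKT} implies that this symbol is torsion. Kresch and Tschinkel \cite[Theorem 2.1]{KTarith} obtained the annihilator $(p^2-1)/24$ in the prime case, and they showed that $\mu\otimes\Q$ is an isomorphism. These results bound the order from above. We determine it. Put
\[
m(2)=m(3)=1,\qquad m(p)=\frac{p^2-1}{24}\ \text{ for primes }p\ge5,\qquad m(N)=\gcd_{p\mid N}m(p).
\]

\begin{theorem}[Main Result 1]\label{thm:order}
For every $N\ge2$, the order of $[0,0,1]$ in $\B_3(\Z/N)$ is $m(N)$.
\end{theorem}

Thus Conjecture \ref{conj:KPT} is true for all primes. It is false for $N=49$, $119$ and $121$, where the orders are $2$, $2$ and $5$, and for every higher power of a prime $p\ge7$. This torsion largely disappears in higher dimensions.

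\begin{theorem}[Main Result 2]\label{thm:zeros}
Let $A\ne0$.
\begin{enumerate}
\item Every symbol of $\B_n(A)$ with at least three zeros vanishes.
\item The map $\mu\otimes\Z[1/2]$ is an isomorphism for $n\ge4$, and for $n=3$ if $A$ is not cyclic. For $n=3$ and $A=\Z/N$ it is surjective, and its kernel is cyclic of order the odd part of $m(N)$.
\end{enumerate}
\end{theorem}

The second conjecture concerns the vanishing of the whole group.

\begin{conjecture}[{\cite[Conjecture 4.2]{TYZ}}]\label{conj:TYZ}
For every finite group $G$,
\[
\cd(G)\le\log_2h(G)\qquad\text{and}\qquad\cd_\Q(G)\le\log_3h(G)+1.
\]
\end{conjecture}

Finiteness of $\cd(G)$ is \cite[Proposition 4.1]{TYZ}, whose proof gives a bound linear in $h(G)$. Some exceptions to the first inequality can be read off from the computations $\BC_2(\Z/3)=\Z$ and $\BC_3(\mathrm{PSL}_2(\mathbb F_7))=\Z/2$ in the same paper. We show that all exceptions are of these two kinds.

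\begin{theorem}[Main Result 3]\label{thm:vanish}
Let $A\neq0$.
\begin{enumerate}
\item If $|A|<2^n$, then $\B_n(A)=0$, except that $\B_2(\Z/3)\cong\Z$ and $\B_3(\Z/7)\cong\Z/2$.
\item If $|A|<3^{n-1}$, then $\B_n(A)$ is a finite $2$-group.
\item If $|A|=2^n$, then $\B_n(A)\ne0$. If $|A|=3^{n-1}$, then $\B_n(A)$ is infinite.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:cd}
Let $G$ be a nontrivial finite group. The second inequality of Conjecture \ref{conj:TYZ} always holds, and it is an equality for $3$-groups. The first holds if and only if $h(G)\notin\{3,7\}$, and it is an equality for $2$-groups. If $h(G)$ is $3$ or $7$, then $\cd(G)$ is $2$ or $3$, respectively.
\end{corollary}

\subsection{Outline}

\begin{itemize}
\item Section \ref{sec:ring} assembles the groups $\B_n(A)$ into a commutative ring and records a few quadratic identities.
\item Section \ref{sec:order} proves Theorem \ref{thm:order}. Both bounds come from weights on the half-edges of one finite graph.
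\item Section \ref{sec:zeros} dissects a half-space in two ways to show that $[0,0,a]$ depends only on the subgroup generated by $a$. Theorem \ref{thm:zeros} follows.
\item Section \ref{sec:vanish} combines these results with the pigeonhole principle to prove Theorem \ref{thm:vanish} and Corollary \ref{cor:cd}.
\item Section \ref{sec:questions} lists some open questions.
\end{itemize}

\section{The Ring of Symbols}\label{sec:ring}

\subsection{Definitions}

The relations \eqref{eq:Bk} with $k=2$ imply all the others \cite[Proposition 2.1]{HKT}. Since they change only two entries, we may regard them as quadratic relations among commuting variables.

\begin{definition}[ring of symbols]
Let $R$ be the commutative ring with generators $x_a$ for $a\in A$ and relations
\begin{equation}\label{eq:rel}
x_ax_b=x_ax_{b-a}+x_{a-b}x_b\quad(a\ne b),\qquad x_a^2=x_0x_a .
\end{equation}
We write $e=x_0$. We also put $\ell_a=x_a+x_{-a}$ for $a\neq0$, and $\ell_0=e$.
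\end{definition}

In each relation, the indices of all the monomials generate the same subgroup. Identifying $[a_1,\dots,a_n]$ with $x_{a_1}\cdots x_{a_n}$, we therefore have
\begin{equation}\label{eq:grading}
R=\bigoplus_{n\ge0}\ \bigoplus_{A'\subseteq A}\B_n(A').
\end{equation}
In particular, an identity proved for a subgroup of $A$ remains valid after further entries are appended to all of its symbols.

\subsection{Quadratic Identities}

Put $T(a,b,c)=x_ax_b+x_bx_c+x_cx_a$. Versions of parts (3) and (4) of the next lemma appear in \cite[Lemma 2.2]{KTarith} and \cite[Section 3.3]{HKT}.

\begin{lemma}\label{lem:basic}
The following hold in $R$.
\begin{enumerate}
\item $x_ax_{-a}=0$ if $a\ne0$.
\item $x_ax_b=x_{a+b}(x_a-x_{-b})$ if $b\ne0$.
\item $\ell_{z+b}\,x_b=\ell_z\,x_b$ for all $z$ and $b$.
\item The product $\ell_{z_1}\cdots\ell_{z_j}$ is unchanged by the action of $GL_j(\Z)$ on $(z_1,\dots,z_j)$.
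\item If $a,b,c$ are nonzero and $a+b+c=0$, then $T(a,b,c)+T(-a,-b,-c)=\ell_a\ell_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are the relation \eqref{eq:rel} for the pairs $(a,0)$ and $(a,a+b)$.

In (3) we may assume $b\ne0$. If $z=0$ or $z=-b$, the claim is $\ell_bx_b=ex_b$, which follows from (1). Otherwise (2) gives
\[
x_bx_z=x_{z+b}(x_b-x_{-z}),\qquad x_bx_{-z-b}=x_{-z}(x_b-x_{z+b}),
\]
and we subtract the second equation from the first.

Applying (3) with $b$ and $-b$ gives $\ell_{z+b}\ell_b=\ell_z\ell_b$. Together with permutations and sign changes, these operations generate $GL_j(\Z)$. This proves (4).

For (5), the relation \eqref{eq:rel} gives $x_ax_{-b}=x_ax_c+x_{-c}x_{-b}$ and $x_{-a}x_b=x_{-a}x_{-c}+x_cx_b$. Substitute these into the expansion of $\ell_a\ell_b$.
\end{proof}

We also need the following known consequence; see \cite[Section 4]{TYZ}.

\begin{lemma}[zero sums]\label{lem:zerosum}
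If $c_1,\dots,c_t$ are nonzero, $t\ge1$, and $c_1+\dots+c_t=0$, then $x_{c_1}\cdots x_{c_t}=0$.
\end{lemma}

\begin{proof}
By repeated use of Lemma \ref{lem:basic}(2), the product of the first $t-1$ factors is divisible by $x_{-c_t}$. Now apply Lemma \ref{lem:basic}(1).
\end{proof}

\section{The Order of $[0,0,1]$}\label{sec:order}

In this section we prove Theorem \ref{thm:order}. For the lower bound we attach an ``angle'' to each pair of entries of a symbol, in such a way that the two angles on either side of a cut have a constant sum. This is the mechanism of Dehn's invariant. Finite-valued weights on the two sides of an edge, together with a double count of edges against triangles, were used by Turner and Wu \cite[Section 3]{TW} for unimodular dissections of rational polygons.

\subsection{The Graph of Zero-Sum Triples}

Let $C$ be a cyclic group of order $d>1$ with $\gcd(d,6)=1$. The number of ordered pairs that generate $C$ is $J_2(d)=d^2\prod_{p\mid d}(1-p^{-2})$, and $GL_2(\Z)$ permutes these pairs transitively.

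\begin{definition}[the graph $\Gamma_C$]
A \emph{vertex} is a multiset $\{a,b,c\}$ of nonzero elements that generate $C$ and sum to zero. A \emph{half-edge} is a set $\{a,b\}$ of nonzero elements that generate $C$ and satisfy $a\neq\pm b$. Both are taken up to an overall sign. We attach $\{a,b\}$ to the vertex $\{a,b,-a-b\}$, and we join it to the half-edge $\{a,-b\}$ to form an edge.\footnote{This is essentially the dual graph of the Farey triangulation of $X_1(d)$ modulo complex conjugation, familiar from the theory of Manin symbols \cite{Manin}. We do not use this description. Loops and multiple edges are allowed.}
\end{definition}

The two halves of an edge are distinct because $d$ is odd. A vertex never contains two opposite entries, so a vertex with distinct entries has valence $3$. The remaining vertices are the \emph{leaves} $\{a,a,-2a\}$ with $a$ a generator. Since $3a\ne0$, such a vertex carries exactly one half-edge, namely $\{a,-2a\}$.

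\begin{lemma}\label{lem:graph}
The graph $\Gamma_C$ is connected. If it has $E$ edges and $V_3$ trivalent vertices, then $E-V_3=J_2(d)/24$.
\end{lemma}

\begin{proof}
To a generating pair $(a,b)$ assign the vertex $\{a,b,-a-b\}$, unless this triple has the form $\{0,u,-u\}$. In that case assign the leaf $\{u,u,-2u\}$. The moves $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(b,-a-b)$ do not change the assigned vertex. The move $(a,b)\mapsto(a,-b)$ crosses an edge if $\{a,b\}$ is a half-edge, and otherwise does not change the vertex. These three moves generate $GL_2(\Z)$, so $\Gamma_C$ is connected.

There are $V_1=\varphi(d)/2$ leaves. Of the $J_2(d)$ ordered generating triples with sum zero, $3\varphi(d)$ contain a zero. Each leaf accounts for $6$ of the others, and each trivalent vertex for $12$. Hence $J_2(d)=12(V_1+V_3)$. Since $2E=3V_3+V_1$, we get $E-V_3=(V_1+V_3)/2=J_2(d)/24$.
\end{proof}

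\subsection{An Upper Bound}

The next proposition is due to Kresch and Tschinkel \cite[Theorem 2.1]{KTarith}. The graph gives a short proof.

\begin{proposition}\label{prop:delta}
If $z$ has prime order $p$, then $m(p)\,e\ell_z=0$.
\end{proposition}

\begin{proof}
If $p=2$, then $ex_z=x_zx_{-z}=0$. Let $p$ be odd and $C=\langle z\rangle$. For nonzero $a\in C$, the relation \eqref{eq:rel} for $(a,-a)$ reads
\begin{equation}\label{eq:leaf}
x_ax_{-2a}+x_{-a}x_{2a}=0.
\end{equation}
For $p=3$ this says $e\ell_a=0$.

For $p\ge5$, give the half-edge $\{a,b\}$ of $\Gamma_C$ the weight $x_ax_b+x_{-a}x_{-b}$. The two weights on an edge sum to $\ell_a\ell_b$, which equals $e\ell_z$ by Lemma \ref{lem:basic}(4). The weights at a trivalent vertex also sum to $e\ell_z$, by Lemma \ref{lem:basic}(5). The weight at a leaf is zero by \eqref{eq:leaf}. Adding all the weights in two ways gives $(E-V_3)\,e\ell_z=0$, and Lemma \ref{lem:graph} finishes the proof.
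\end{proof}

\begin{corollary}\label{cor:upper}
If $a$ has order $N\ge2$, then $m(N)\,e^2x_a=0$.
\end{corollary}

\begin{proof}
For a prime $p\mid N$, choose $z\in\langle a\rangle$ of order $p$. Lemma \ref{lem:basic}(3) gives $e^2x_a=e\ell_zx_a$, which is killed by $m(p)$.
\end{proof}

\subsection{The Angle Sum is an Invariant}

For the rest of this section, let $N>1$ be prime to $6$ and put $\omega=\frac{1}{2m(N)}\in\Q/\Z$. This element plays the role of a straight angle.

\begin{definition}[angle function]
An \emph{angle function} assigns an element $g(a,b)\in\Q/\Z$ to each pair of nonzero elements of $\Z/N$, so that
\begin{enumerate}
\item[(A1)] $g(a,b)=g(b,a)=g(-a,-b)$,
\item[(A2)] $g(a,a)=\omega$ and $g(a,-a)=0$,
\item[(A3)] $g(a,b)+g(a,-b)=\omega$,
\item[(A4)] $g(a,b)+g(b,c)+g(c,a)=\omega$ whenever $a+b+c=0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:angle}
An angle function exists.
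\end{proposition}

\begin{proof}
Each instance of an axiom involves pairs that generate one and the same subgroup $C$. So fix $C$, of order $d$. After (A1) and (A2) are imposed, it remains to choose a weight on each half-edge of $\Gamma_C$. Axiom (A3) requires the sum $\omega$ on each edge. Axiom (A4) requires the sum $\omega$ at each trivalent vertex. At a leaf, (A4) reads $\omega+2g(a,-2a)=\omega$, so it allows either of the weights $0$ and $\frac12$.

For a prime $p\mid d$, the integer $E-V_3=J_2(d)/24$ is a multiple of $m(p)$, and hence of $m(N)$. Therefore $(E-V_3)\omega\in\{0,\frac12\}$. Prescribe this value at one leaf, the value $0$ at the other leaves, and the sum $\omega$ at the trivalent vertices. The prescribed values add up to $E\omega$.

Start with the weights $\omega$ and $0$ on the two halves of each edge. The resulting vertex sums also add up to $E\omega$. Adding $t$ to one half of an edge and $-t$ to the other preserves (A3) and transfers $t$ between its endpoints. Working inward from the ends of a spanning tree, we can thus give every vertex but one its prescribed sum. The last vertex is then correct because the totals agree.
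\end{proof}

\begin{definition}[angle sum]
Fix an angle function $g$. For symbols of $\B_3(\Z/N)$, with $a,b,c$ denoting nonzero entries, put
\begin{gather*}
\Phi[a,b,c]=g(a,b)+g(b,c)+g(c,a)-\omega,\\
\Phi[a,b,0]=2g(a,b),\qquad\Phi[a,0,0]=2\omega.
\end{gather*}
\end{definition}

The first formula is modeled on Girard's formula for the area of a spherical triangle.

\begin{proposition}[$\Phi$ respects blow-ups]\label{prop:Phi}
These formulas define a homomorphism $\Phi:\B_3(\Z/N)\to\Q/\Z$.
\end{proposition}

\begin{proof}
The formulas are symmetric by (A1). We check the relation \eqref{eq:rel} for a pair $(a,b)$ in the presence of a third entry $c$. There is nothing to check if $a=b=0$.

Suppose $a=b\ne0$. If $c\ne0$, then $\Phi[a,a,c]=2g(a,c)=\Phi[a,0,c]$. If $c=0$, both sides equal $2\omega$.

Suppose $a\neq0$ and $b=0$. The relation asks that $\Phi[a,-a,c]=0$, and this follows from (A2) and (A3).

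Finally, suppose that $a$ and $b$ are distinct and nonzero. Apply (A4) to $(a,-b,b-a)$ and use (A1) and (A3) to obtain
\begin{equation}\label{eq:additive}
g(a,b)=g(a,b-a)+g(a-b,b).
\end{equation}
This settles the case $c=0$. If $c\ne0$, then
\begin{align*}
\Phi[a,b-a,c]+\Phi[a-b,b,c]
&=\bigl(g(a,b-a)+g(a-b,b)\bigr)+g(a,c)+g(b,c)\\
&\qquad+\bigl(g(b-a,c)+g(a-b,c)\bigr)-2\omega.
\end{align*}
The first bracket is $g(a,b)$ by \eqref{eq:additive}, and the second is $\omega$ by (A3). The total is $\Phi[a,b,c]$.
\end{proof}

\begin{example}
Let $N=7$, so that $\omega=\frac14$. The graph has one trivalent vertex $\{1,2,4\}$, joined to three leaves. One angle function is given by $g(a,-2a)=\frac12$ and $g(a,2a)=-\frac14$ for all $a\ne0$. It gives $\Phi[0,0,1]=\frac12$. It also gives $\Phi[1,2,4]=-\frac34-\frac14=0$, as Lemma \ref{lem:zerosum} requires.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:order}]
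The order divides $m(N)$ by Corollary \ref{cor:upper}. If $N$ is divisible by $2$ or $3$, then $m(N)=1$. Otherwise $\Phi[0,0,1]=1/m(N)$ has order $m(N)$ in $\Q/\Z$.
\end{proof}

\section{Symbols with Three Zeros Vanish}\label{sec:zeros}

The invariant $\Phi$ takes the same value on all the symbols $[0,0,a]$. Our next goal is to show that these symbols are in fact equal. In the first two subsections, $A=\langle a\rangle$ is cyclic of order $N\ge2$.

\subsection{A Valuation on Cones}

We use a form of the description of symbols by lattices and cones found in \cite{KPT,KTarith}. Let $L=\Z^3$, with coordinates $(y_1,y_2,t)$, and let $\chi=(0,0,1)\otimes a\in L\otimes A$.

\begin{definition}[weight of a cone]
Let $\tau$ be a unimodular cone, spanned by the first $j$ vectors of a basis $f_1,f_2,f_3$ of $L$. Write $\chi=\sum f_i\otimes a_i$. Call $\tau$ \emph{marked} if $a_i\neq0$ for $i\le j$ and $a_i=0$ for $i>j$. The \emph{weight} of $\tau$ is $[a_1,a_2,a_3]\in\B_3(A)$ if $\tau$ is marked, and zero otherwise.
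\end{definition}

This does not depend on the choice of the $f_i$ with $i>j$. If $S$ is a finite union of closed rational polyhedral cones, choose a unimodular fan with support $S$, and let $w(S)$ be the sum of the weights of all its cones.

\begin{lemma}\label{lem:valuation}
The element $w(S)$ is independent of the fan. It extends to an additive function on integer combinations of the indicator functions of such sets $S$. This function is invariant under automorphisms of $L$ that fix $\chi$.
\end{lemma}

\begin{proof}
We use the toric weak factorization theorem \cite{Morelli,Wlodarczyk,AMR}. It states that two unimodular fans with the same support are connected by a sequence of star subdivisions and their inverses, each centered at the sum of the primitive generators of a cone.

Consider the subdivision at $f_0=f_1+\dots+f_k$. It replaces each cone $\tau$ spanned by $f_1,\dots,f_j$, with $j\geq k$, by cones $\tau_D$ indexed by the nonempty subsets $D\subseteq\{1,\dots,k\}$. Here $\tau_D$ is spanned by $f_0$ and the $f_i$ with $i\le j$ and $i\notin D$. None of these cones, including $\tau$, is marked unless $a_i\ne0$ for $k<i\le j$ and $a_i=0$ for $i>j$. Assume that these conditions hold.

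Then $\tau_D$ is marked exactly when $D=\{i\le k:a_i=c\}$ for some $c\ne0$, and its weight is the term of \eqref{eq:Bk} belonging to the value $c$. If $a_1,\dots,a_k$ are all nonzero, these terms add up to the weight of $\tau$. If one of them is zero, the term of \eqref{eq:Bk} belonging to the value $0$ equals the left side. The other terms then add up to zero, which is again the weight of $\tau$. So $w(S)$ is well defined.

Any finite collection of sets $S$ consists of supports of subfans of a single unimodular fan, and additivity follows by computing in that fan. Invariance is immediate from the definition.
\end{proof}

We may now apply $w$ to cones from which some faces have been removed. If $S$ lies in the plane $y_1=0$, then
\begin{equation}\label{eq:product}
w(\R_{>0}\times S)=0.
\end{equation}
Indeed, by additivity we may take $S$ closed. In a product fan on $\R_{\ge0}\times S$, no cone containing $(1,0,0)$ is marked, since the coefficient of $\chi$ on this vector is zero.

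\subsection{Dissecting a Half-Space}

\begin{proposition}\label{prop:recip}
If $q$ is a prime not dividing $N$, then
\[
m(q)\bigl([0,0,qa]-[0,0,a]\bigr)=0 .
\]
\end{proposition}

\begin{proof}
For integers $r$ and $s$, put
\begin{align*}
P(r,s)&=w\{y_1>0,\ y_2>0,\ qt\ge ry_1+sy_2\},\\
P(r)&=w\{y_1>0,\ y_2=0,\ qt\ge ry_1\}.
\end{align*}
The shears $t\mapsto t+y_i$ fix $\chi$, so these elements depend only on $r$ and $s$ modulo $q$. The action of $GL_2(\Z)$ on $(y_1,y_2)$ also fixes $\chi$. Hence $P(r,s)=P(s,r)$, and cutting along $y_1=y_2$ gives
\begin{equation}\label{eq:P}
P(r,s)=P(r,r+s)+P(r+s,s)+P(r+s).
\end{equation}
By \eqref{eq:product}, $P(0,s)=P(0)=0$.

\emph{Part I: A homomorphism from $\B_2(\Z/q)$.} We claim that
\[
\rho[r,s]=P(r,s),\qquad\rho[r,0]=-P(r)\qquad(r,s\ne0\text{ in }\Z/q)
\]
defines a homomorphism $\rho:\B_2(\Z/q)\to\B_3(A)$. Taking $s=0$ and $s=-r$ in \eqref{eq:P} gives $P(r,r)=-P(r)$ and $P(r,-r)=0$. These are the required relations for the pairs $(r,r)$ and $(r,0)$.

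For the remaining relation, let $Q(s,u)=P(s,u)+P(s,-u)+P(s)$. Applying \eqref{eq:P} to $P(s,u)$ and to $P(s+u,-u)$ shows that both $Q(s,u)$ and $Q(s+u,u)$ are equal to
\[
P(s,s+u)+P(s+u,u)+P(s,-u)+P(s+u)+P(s).
\]
If $u\neq0$, then $u$ generates $\Z/q$, and so $Q(s,u)=Q(0,u)=0$. For distinct nonzero $r$ and $s$, we now apply \eqref{eq:P} to $P(r,s-r)$ and find
\[
P(r,s-r)+P(r-s,s)=P(r,s)+Q(s,s-r)=P(r,s).
\]
This proves the claim. Applying $\rho$ to Proposition \ref{prop:delta}, we see that $m(q)$ kills $P(1)+P(-1)$.

\emph{Part II: Two dissections.} Let $S$ be the half-space $qt\ge y_1$. Cut it into nine pieces according to the signs of $y_1$ and $y_2$. The piece $y_1=y_2=0$ is a ray, which contributes $[0,0,a]$. The two pieces with $y_1\ne0$ and $y_2=0$ contribute $P(1)$ and $P(-1)$. Each remaining piece contributes $P(0)$ or $P(\pm1,0)$, which is zero. Thus
\[
w(S)=[0,0,a]+P(1)+P(-1).
\]
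On the other hand, choose an integer $q'$ with $qq'\equiv1\pmod N$. The linear forms
\[
y_2,\qquad t-q'(qt-y_1),\qquad qt-y_1
\]
are a basis of the dual lattice. In these coordinates $\chi=(0,0,qa)$ and $S=\R^2\times\R_{\ge0}$. In the fan of coordinate orthants and their faces, only the third coordinate ray is marked. Hence $w(S)=[0,0,qa]$, and Part I completes the proof.
\end{proof}

\begin{theorem}[scaling invariance]\label{thm:scale}
If $a$ has order $N\ge2$ and $\gcd(u,N)=1$, then $e^2x_{ua}=e^2x_a$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:upper}, both sides are killed by $m=m(N)$, so we may assume $m>1$. Then $N$ is prime to $6$. It is also prime to $m$, since $m$ divides $p^2-1$ for each prime $p\mid N$. By Dirichlet's theorem there is a prime $q$ with
\[
q\equiv u\pmod N,\qquad q\equiv5\pmod{72},\qquad q\equiv2\pmod l
\]
for every prime $l\ge5$ dividing $m$. Writing $q=5+72k$, we see that $m(q)=1+30k+216k^2$ is prime to $6$. It is prime to each $l$ because $q^2-1\equiv3\pmod l$. By Proposition \ref{prop:recip}, the difference $e^2x_{ua}-e^2x_a$ is killed by the coprime integers $m$ and $m(q)$.
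\end{proof}

\subsection{Symbols with Several Zeros}

We return to an arbitrary finite abelian group $A\ne0$.

\begin{corollary}\label{cor:two}
Let $\xi=[0,0,c_1,\dots,c_{n-2}]$ be a symbol of $\B_n(A)$.
\begin{enumerate}
\item If some $c_i$ is zero, then $\xi=0$.
\item If $n\ge4$, then $2\xi=0$.
\item If $|A|<7^{n-2}$, then $\xi=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Some entry $a$ is nonzero. Theorem \ref{thm:scale} gives $e^3x_a=e^2x_ax_a=e^2x_{-a}x_a=0$, which proves (1). We may now assume that all the $c_i$ are nonzero.

For nonzero $b$ and $c$, Lemma \ref{lem:basic}(2) and Theorem \ref{thm:scale} give
\[
e^2x_bx_c=e^2x_{b+c}(x_b-x_{-c})=e^2x_{b+c}(x_b-x_c).
\]
The left side is symmetric in $b$ and $c$, and the right side is antisymmetric. This proves (2).

For (3), suppose first that a prime $p\le5$ divides $|A|$. It then divides the order of some $c_i$, and $e^2x_{c_i}=0$ by Corollary \ref{cor:upper}. Otherwise $1,\dots,6$ are all prime to $|A|$. Two of the sums $\sum u_ic_i$ with $0\le u_i\le6$ coincide, so there is a nontrivial relation $\sum u_ic_i=0$ with $|u_i|\le6$. By Theorem \ref{thm:scale} we may replace $c_i$ by $u_ic_i$ in $\xi$ whenever $u_i\ne0$. Then $\xi=0$ by Lemma \ref{lem:zerosum}.
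\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros}]
Part (1) is Corollary \ref{cor:two}(1). For (2), recall from \cite[Section 4]{KPT} that the relations of $\M_n(A)$ also follow from those with $k=2$. For distinct nonzero $a$ and $b$ they agree with \eqref{eq:rel}. The remaining ones say, for $a\neq0$, that
\[
\langle a,-a,\dots\rangle=0,\qquad\langle a,a,\dots\rangle=2\langle a,0,\dots\rangle,\qquad\langle0,0,\dots\rangle=0.
\]
Over $\Z[1/2]$ these are the relations of $R/(e^2)$, with a zero entry corresponding to $e/2$. So $\mu\otimes\Z[1/2]$ is surjective, and its kernel is spanned by the symbols with at least two zeros. For $n\ge4$ we apply Corollary \ref{cor:two}(2). For $n=3$ such symbols exist only when $A$ is cyclic, and we apply Theorems \ref{thm:order} and \ref{thm:scale}.
\end{proof}

\begin{remark}
It follows that $\beta(X\times\PP^3)=0$ for every faithful action of a nontrivial finite abelian group on $X$, with trivial action on $\PP^3$. The number $3$ cannot be lowered. If $\Z/11$ acts faithfully on $\PP^1$, then $\beta(\PP^1\times\PP^2)=2[0,0,1]$ has order $5$.
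\end{remark}

\section{Logarithmic Vanishing}\label{sec:vanish}

Let $I\subseteq R$ be the ideal generated by all the $\ell_z$, including $\ell_0=e$. We prove Theorem \ref{thm:vanish} by filtering $\B_n(A)$ by the powers of $I$.

\subsection{Filtering by Powers of $I$}

In $R/I$ we have $x_0=0$ and $x_{-a}=-x_a$, so symbols obey the relations of modular symbols. The next lemma uses a short linear relation among the entries to reduce a symbol, much as in the algorithm of Ash and Rudolph \cite{AR}.

\begin{lemma}[pigeonhole]\label{lem:pigeon}
Let $b_1,\dots,b_k$ generate a subgroup $A'$, and let $F=x_{b_1}\cdots x_{b_k}$.
\begin{enumerate}
\item If $|A'|<2^k$, then $F\in I$.
\item If $|A'|<3^k$, then $2F\in I$ and $eF\in I^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(2), $x_{a+b}$ divides $x_ax_b$ in $R/I$; this is trivially true for $b=0$ as well. Hence $x_u$ divides $\prod_{i\in D}x_{b_i}$ in $R/I$ whenever $D$ is nonempty and $u=\sum_{i\in D}\pm b_i$. In particular, $F\in I$ if some such $u$ is zero. If $|A'|<2^k$, then two subset sums of the $b_i$ coincide, and (1) follows.

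For (2) we may assume that no such $u$ is zero. There is a nontrivial relation $\sum c_ib_i=0$ with $|c_i|\le2$, and some $c_i$ must then equal $\pm2$. Put $u=\sum_{|c_i|=2}(c_i/2)b_i\neq0$.

If no $c_i$ equals $\pm1$, then $2u=0$. In this case $F\in(x_u)+I$, while $2x_u=\ell_u\in I$ and $ex_u=0$.

Otherwise $\sum_{|c_i|=1}c_ib_i=-2u$, so $F\in(x_ux_{2u})+I$. Lemma \ref{lem:basic}(2) gives $ex_u=x_{2u}(x_u-x_{-u})$. Reducing this modulo $I$ shows that $2x_ux_{2u}\in I$. Multiplying it by $x_u$ shows that $ex_ux_{2u}=e^2x_u\in I^2$.
\end{proof}

The next lemma refines the averaging argument of \cite[Section 3.3]{HKT} by removing a factor of $3$.

\begin{lemma}\label{lem:twogroup}
If $z$ and $z'$ generate a nontrivial $2$-group, then $\lambda=\ell_z\ell_{z'}$ is killed by a power of $2$.
\end{lemma}

\begin{proof}
Let $O$ be the $GL_2(\Z)$-orbit of $(z,z')$, so that $\ell_a\ell_b=\lambda$ for all $(a,b)\in O$. The conditions $a=0$, $b=0$ and $a+b=0$ define three disjoint subsets of $O$ of the same size $\nu$. Put $\Sigma=\sum_{(a,b)\in O}x_ax_b$.

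The product $(x_a+x_{-a})(x_b+x_{-b})$ is $2\lambda$ if $a$ or $b$ is zero, and $\lambda$ otherwise. Summing over $O$ gives
\[
4\Sigma=(|O|+2\nu)\lambda .
\]
Next let $c=-a-b$. The sum $T(a,b,c)+T(-a,-b,-c)$ is $\lambda$ if $a,b,c$ are nonzero. It is $2\lambda$ otherwise, since $T(u,-u,0)=e\ell_u$ for $u\neq0$. The map $(a,b)\mapsto(b,c)$ has order $3$, and it has no fixed point in $O$ because a fixed point would satisfy $a=b$ and $3a=0$. Summing over representatives of its orbits gives
\[
2\Sigma=(|O|/3+\nu)\lambda .
\]
Therefore $(|O|/3)\lambda=0$. The action on $O$ factors through some $GL_2(\Z/2^i)$, a group of order $3\cdot2^{4i-3}$. So $|O|/3$ is a power of $2$.
\end{proof}

\begin{lemma}[normal form]\label{lem:normal}
For $0\le j\le n$, the group $\B_n(A)\cap I^j$ is spanned by products
\[
\xi=\ell_{z_1}\cdots\ell_{z_j}F,\qquad F=x_{b_1}\cdots x_{b_k},\qquad k=n-j,
\]
with the following properties. If $A'$ is the subgroup generated by the $b_i$, then $A/A'$ is the direct sum of the cyclic groups generated by the images of the $z_i$. If $d_i$ denotes the order of the image of $z_i$, then $z_i=0$ when $d_i=1$, and $z_i$ has $2$-power order when $d_i=2$.
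\end{lemma}

\begin{proof}
By \eqref{eq:grading}, the group is spanned by products of this shape in which the $z_i$ and $b_i$ together generate $A$. Lemma \ref{lem:basic}(4) lets us put the kernel of $\Z^j\to A/A'$ in Smith normal form, which gives the direct sum. Lemma \ref{lem:basic}(3) lets us change each $z_i$ by an element of $A'$. So we may replace $z_i$ by $0$ when $d_i=1$, and by any odd multiple of itself when $d_i=2$.
\end{proof}

\subsection{The Thresholds Cannot be Raised}

Before proving vanishing, we construct the nonzero classes. The construction is an explicit form of the iterated comultiplication of \cite[Section 5]{KPT}.

\begin{proposition}\label{prop:sharp}
Let $p\in\{2,3\}$, let $|A|=p^k>1$, and let a $p$-group $W$ act on $A$ by automorphisms. If $p=2$, there is a nonzero $W$-invariant homomorphism $\B_k(A)\to\mathbb F_2$. If $p=3$, there is a nonzero $W$-invariant homomorphism $\B_{k+1}(A)\to\Q$.
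\end{proposition}

\begin{proof}
Choose a $W$-stable chain $0=A_0\subset\dots\subset A_k=A$ and identify each $A_i/A_{i-1}$ with $\Z/p$. Then $W$ acts trivially on these quotients. Let $K=\mathbb F_2$ if $p=2$ and $K=\Q$ if $p=3$, and let $\Lambda=K[t_0,\dots,t_k]/(t_0^2,\dots,t_k^2)$. If $a\in A_i\setminus A_{i-1}$ has image $\pm1$, put $\sigma_a=\pm t_i$. We claim that
\[
e\mapsto2t_0,\qquad x_a\mapsto t_0+\sigma_a\quad(a\neq0)
\]
defines a ring homomorphism $R\to\Lambda$, which is then $W$-invariant.

The relations $x_a^2=ex_a$, and $x_ax_{-a}=0$ for $a\ne0$, are clearly preserved. For distinct nonzero $a$ and $b$, the remaining relation reduces to
\[
\sigma_a\sigma_b=\sigma_{b-a}(\sigma_a-\sigma_b).
\]
Let $\sigma_a=\pm t_i$ and $\sigma_b=\pm t_j$. If $i<j$, then $\sigma_{b-a}=\sigma_b$. If $i>j$, then $\sigma_{b-a}=-\sigma_a$. The identity holds in both cases. If $i=j$, then either $\sigma_a=\sigma_b$ or $\sigma_{b-a}=\pm t_i$, and both sides vanish.

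Choose $a_i$ with $\sigma_{a_i}=t_i$; these elements generate $A$. For $p=2$, the coefficient of $t_1\cdots t_k$ in the image of $[a_1,\dots,a_k]$ is $1$. For $p=3$, the image of $[0,a_1,\dots,a_k]$ is $2t_0t_1\cdots t_k$. Taking these coefficients gives the required homomorphisms.
\end{proof}

\subsection{Proof of the Vanishing Theorem}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
Part (3) is Proposition \ref{prop:sharp} with $W$ trivial. For the other parts, take $\xi$ as in Lemma \ref{lem:normal}, so that $|A|=|A'|\,d_1\cdots d_j$. Let $s$ be the number of indices with $d_i=1$. Exactly $s$ of the factors $\ell_{z_i}$ have $z_i=0$.

\emph{Part I: $|A|<2^n$.} Let $U\subseteq\B_n(A)$ be generated by $[0,1]$ if $(n,A)=(2,\Z/3)$ and by $[0,0,1]$ if $(n,A)=(3,\Z/7)$. Let $U=0$ in all other cases. We show that $\xi\in I^{j+1}+U$.

Suppose $s=0$. Then $|A'|\le|A|/2^j<2^k$, so $F\in I$ by Lemma \ref{lem:pigeon}(1).

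Suppose $s\ge2$. Then $\xi$ is a sum of symbols with at least two zeros, and $n\ge3$ because $A\ne0$. By Corollary \ref{cor:two}(3), $\xi=0$ unless $7^{n-2}\le|A|<2^n$. These inequalities force $n=3$ and $|A|=7$, and then $\xi\in U$ by Theorem \ref{thm:scale}.

Suppose $s=1$. If $|A'|<3^k$, then $eF\in I^2$ by Lemma \ref{lem:pigeon}(2), and so $\xi\in I^{j+1}$. Otherwise
\[
\Bigl(\frac32\Bigr)^k\prod_{d_i>1}\frac{d_i}2\ \le\ \frac{|A'|}{2^k}\prod_{d_i>1}\frac{d_i}2\ =\ \frac{|A|}{2^{n-1}}\ <\ 2,
\]
so $k\le1$. There are three possibilities.
\begin{itemize}
\item If $k=0$, then $A'=0$ and every $d_i$ is at most $3$. Since $A\neq0$, some $z_i$ has order $2$ or $3$. Then $e\ell_{z_i}=0$ by Proposition \ref{prop:delta}, and $\xi=0$.
\item If $k=1$ and $j\ge2$, then $|A'|=3$ and some $d_i$ equals $2$. The element $z_i$ has $2$-power order and $2z_i\in A'$, so $z_i$ has order $2$. Again $\xi=0$.
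\item If $k=j=1$, then $(n,A)=(2,\Z/3)$ and $\xi=[0,\pm1]$. This lies in $U$, because $[0,-1]=-[0,1]$ by Proposition \ref{prop:delta}.
\end{itemize}

Since $\B_n(A)\cap I^{n+1}=0$, descending induction on $j$ gives $\B_n(A)=U$. The cyclic group $\B_2(\Z/3)$ is infinite by part (3), and $\B_3(\Z/7)$ has order $2$ by Theorem \ref{thm:order}.

\emph{Part II: $|A|<3^{n-1}$.} The group $\B_n(A)$ is finitely generated. So it suffices to show that some power of $2$ multiplies $\xi$ into $I^{j+1}$.

Suppose $s\ge2$. If $n\ge4$, then $2\xi=0$ by Corollary \ref{cor:two}(2). If $n=3$, then $A$ is cyclic of order $N\le8$, so $m(N)\le2$ and again $2\xi=0$.

Suppose $s\le1$ and at least two of the $d_i$ are at most $2$. Two of the corresponding elements $z_i$ then generate a nontrivial $2$-group, and Lemma \ref{lem:twogroup} applies.

In the remaining case at most one $d_i$ is less than $3$. Then $|A'|\le|A|/3^{j-1}<3^k$, so $2F\in I$ by Lemma \ref{lem:pigeon}(2).
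\end{proof}

\subsection{The Combinatorial Dimension of a Finite Group}

\begin{proof}[Proof of Corollary \ref{cor:cd}]
Write $h=h(G)$. Every group $H^\vee$ in \eqref{eq:BC} is nontrivial and has order at most $h$. If $n>\log_3h+1$, then all the summands are finite by Theorem \ref{thm:vanish}(2). This is the second inequality.

If $n>\log_2h$, then by Theorem \ref{thm:vanish}(1) a summand can be nonzero only if $n=2$ and $|H|=3$, or $n=3$ and $|H|=7$. Since $|H|\le h<2^n$, these cases force $h=3$ and $h=7$, respectively. Conversely, if $h=3$ or $h=7$, then such a summand occurs. It is nonzero because $\Z$ and $\Z/2$ have nonzero coinvariants under any group action. So $\cd(G)$ is $2$ or $3$, respectively.

Finally, let $G$ be a $2$-group or a $3$-group. Take $H=Y$ abelian of order $h$, and apply Proposition \ref{prop:sharp} with $A=H^\vee$ and $W=N_G(H)$. The corresponding summand of \eqref{eq:BC} shows that the relevant bound is attained.
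\end{proof}

\section{Further Questions}\label{sec:questions}

We end with three questions that our methods leave open.

\begin{enumerate}
\item For $n\ge4$, Theorem \ref{thm:zeros} shows that the kernel of $\mu$ is a finite $2$-group. What is this group? In particular, can a symbol $[0,0,a,b]$ be nonzero when $A\ne0$?

\item Let $p\ge7$ be prime. A linear action of $\Z/p$ on $\PP^3$ that fixes a plane has $\Phi(\beta(\PP^3))=2/m(p)$ for every angle function. Is there an action of $\Z/p$ on a rational threefold for which $\Phi\circ\beta$ takes another value?

\item The full equivariant Burnside group, described in \cite{KTsurvey}, also records the function fields of the strata. Do the strata with nontrivial stabilizer in $X\times\PP^3$ always contribute zero there as well?
\end{enumerate}

\end{document}
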